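\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\tp}{{}^t\!}

\title{Classification and modularity of elliptic canonical bases}
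\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the elliptic canonical bases of any dual pair of conical symplectic resolutions which admits one, and prove that they can be chosen to consist of Jacobi forms. For the Hilbert scheme of $n$ points in the plane, we determine the $q$-difference equations which such a basis must satisfy and show that the full modular group can be used. For $n=2$, there is a unique modular basis of lowest weight, and it is given by the theta function of $E_8$.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig's canonical bases in the equivariant $K$-theory of Springer resolutions \cite{Lu} govern representations of Lie algebras in large characteristic \cite{BM}. Hikita \cite{H1} extended their definition to dual pairs of conical symplectic resolutions, and lifted them to elliptic cohomology in the toric case by means of the elliptic stable bases of Aganagic--Okounkov \cite{AO}. In \cite{H2} he listed five conditions, Properties A--E, for such a lift in general, and conjectured that they can always be met.

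The main theorem of \cite{H2} classifies the self-dual lifts for the Hilbert scheme of two points. They depend on three free functions of the conical parameter $v$ and the elliptic parameter $q$. Hikita suggested that modularity might remove this freedom, and left this open even for that example \cite[\S2.6]{H2}. In this paper we extend the classification to all dual pairs and answer the question about modularity.

Our first results concern any dual pair which has an elliptic canonical basis. All such bases are obtained from one of them by the elements of an algebra of theta functions which satisfy explicit inequalities (Theorem~\ref{thm_class}). Some of them consist of Jacobi forms for a congruence subgroup, and we give a necessary and sufficient condition for the full modular group (Theorem~\ref{thm_mod}). Hikita's conjecture is therefore equivalent to its modular refinement.

Our second result makes this explicit for the Hilbert scheme of $n$ points (Theorem~\ref{thm_hilb}). The elements of any elliptic canonical basis can be labeled by partitions $\lambda$ so that
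\[
\cE(\lambda)\big|_{z\mapsto qz}=(-1)^{n-1}q^{-G_\lambda/2}z^{-G_\lambda}\,\cO(-1)\otimes\cE(\lambda),\qquad G_\lambda=\sum_i\lambda_i^2-1.
\]
This gives the number of free functions for every $n$, and the condition for the full modular group always holds. The proof specializes to $v=1$, where Haiman's description of $K$-theory applies, and computes $G_\lambda$ as a sum of residues.

Our third result fixes the normalization for $n=2$ (Theorem~\ref{thm_E8}). Every modular basis has weight at least $4$, and up to signs exactly one has weight $4$. Its two nonconstant free functions are the level one characters of $E_7$. On the other hand, uniqueness in the lowest weight fails for the square of this variety, so that it cannot serve as a general characterization.

We do not prove Hikita's existence conjecture. Existence of one basis is a hypothesis in section 3, and in section 4 for $n\geq3$. The results of section 5 are unconditional.

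The paper is organized as follows. Section 2 restates Properties A--E in the language of Jacobi forms. Section 3 treats general dual pairs, section 4 the Hilbert scheme of $n$ points, and section 5 the case $n=2$.

\section{Properties of elliptic canonical bases}

\subsection{Jacobi forms}

Put $\e(t)=e^{2\pi it}$ and $q=\e(\tau)$. Let $\eta$ be the Dedekind function and
\[
\theta(t)\coloneqq q^{1/12}\bigl(\e(t/2)-\e(-t/2)\bigr)\prod_{k\geq1}(1-q^k\e(t))(1-q^k\e(-t)).
\]
Let $Q$ be a rational symmetric bilinear form on a lattice $L$. We specify it by the polynomial $Q(w,w)$. For a function of $w\in L\otimes\C$ and $\tau$, for $\ell=(\ell_1,\ell_2)\in L^2$, and for $\gamma\in\SL$ with $j_\gamma=\gamma_{21}\tau+\gamma_{22}$, set
\begin{align*}
f|[\ell]&\coloneqq\e\bigl(\tfrac12Q(\ell_1,\ell_1\tau+\ell_2)+Q(\ell_1,w)\bigr)f(w+\ell_1\tau+\ell_2;\tau),\\
f|\gamma&\coloneqq\e\bigl(-\gamma_{21}Q(w,w)/2j_\gamma\bigr)f(w/j_\gamma;\gamma\tau).
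\end{align*}
Then $f|[\ell]|\gamma=f|\gamma|[\ell\gamma]$. We say that $f$ has \emph{index} $Q$ if it is fixed by a subgroup of finite index in $L^2$. A nonzero function has at most one index. The operators act on matrices entrywise, each entry with its own form. For integral $Q$, the sign
\[
\varepsilon_Q(\ell)\coloneqq(-1)^{Q(\ell_1,\ell_1)+Q(\ell_1,\ell_2)+Q(\ell_2,\ell_2)}
\]
is $\SL$-invariant. The function $\theta$ has index $t^2$ and satisfies $\theta|[\ell]=\varepsilon_{t^2}(\ell)\theta$ and $\theta|\gamma=\psi(\gamma)\theta$. Here $\psi$ is the character of order $12$ with $\psi(-1)=-1$ and $\psi(T)=\e(1/12)$, where $T\tau=\tau+1$. We use two classical facts (see \cite{Mu}, \cite{EZ}).
\begin{itemize}
\item[(T1)] If a nonzero holomorphic function has index $Q$, then $Q\geq0$ and the function is constant along the radical of $Q$. Any subspace which preserves its divisor lies in the radical.
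\item[(T2)] Let $Q\geq0$ have rank $r$ and let $N$ be sufficiently divisible. The holomorphic functions fixed by $NL^2$ have a finite basis, over the holomorphic functions of $\tau$, consisting of series $\eta^{-r}\sum_bq^{Q(b,b)/2}\e(Q(b,w))$. Its $\C$-span is stable under all $[\ell]$ and $\gamma$, and $\SL$ acts on it with finite image.
\end{itemize}

\subsection{Elliptic stable bases}

Let $(\fX,\fX^!)$ be a dual pair in the sense of \cite[Definition 2.1]{H2}. We keep the notation $H$, $K$, $\bS$ for the Hamiltonian, K\"ahler and conical tori, $\xi$ and $\xi^!$ for the generic cocharacters of $H$ and $K$, $N_{p,-}$ for the repelling part of $T_pX$, $\cL$ for the line bundles, and $\cL(\kappa)$ for the determinant of the polarization. Put
\[
\Lambda=\bX_*(H\times K),\qquad L=\Lambda\oplus\bX_*(\bS),\qquad d=\tfrac12(\dim X+\dim X^!).
\]
We write $(a,z,v)=\e(w)$ with $w=(x,y,u)$, and regard characters as linear forms in $w$. A bar denotes the substitution $u\mapsto-u$, and $\delta_z^{b}$, $\delta_v$ are the shifts $z\mapsto q^bz$, $v\mapsto qv$. Let
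\[
S\coloneqq\bigl(q^{d/12}\sigma(p')\Stab^{ell}_{\fX}(p')|_p\bigr)_{p,p'\in X^H},
\]
where the $\sigma(p')$ are the signs of \cite[\S2.4]{H2}. This matrix is triangular, and $\pm S_{pp}$ is the product of $\theta(\chi)$ over the weights $\chi$ of $N_{p,-}$ and $N_{p^!,-}$. Its poles can only lie on the resonance divisors of \cite{AO}, all of which involve $z$. Let $S_-$ be the same matrix for the pair $(-\fX,\fX^!_{\rm flop})$. It is triangular in the opposite order. Define
\[
Q_p(w,w)\coloneqq\sum_{\chi\in N_{p,-}}\chi(\chi+2u)+du^2+2\,\cL(y)|_p,
\]
where the weight $\cL(y)|_p$ is bilinear in $y$ and $(x,u)$. Define $Q^!_p$ in the same way from $p^!$. Since $\chi(\chi+2u)$ is invariant under $\chi\mapsto-\chi-2u$, the form $Q_p$ is the same for $\fX$ and $-\fX$. Put $\varepsilon=\diag(\varepsilon_{Q_p})$ and $\varepsilon^!=\diag(\varepsilon_{Q^!_p})$.

\begin{lem}\label{lem_S}
The entry $S_{pp'}$ has index $Q_p+Q^!_{p'}$. For $\ell\in L^2$ and $\gamma\in\SL$, we have $S|[\ell]=\varepsilon(\ell)S\varepsilon^!(\ell)$ and $S|\gamma=\psi(\gamma)^dS$.
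\end{lem}

\begin{proof}
For $\ell_2=0$, the first formula restates the three $q$-difference equations of \cite[\S2.2]{H2}. The general case follows from this and the second formula, which we now prove.

A column of $S$ is the unique section of a line bundle on the elliptic cohomology of $X$ with prescribed support and diagonal restriction (\cite[\S3.5]{AO}, \cite[Theorem 1]{O}). This bundle is built from $\Theta(T^{1/2})$ and the Poincar\'e bundle, so it is the Thom sheaf of a virtual bundle. The isomorphism $t\mapsto t/j_\gamma$ between the elliptic curves with parameters $\tau$ and $\gamma\tau$ identifies Thom sheaves and supports, hence also these sections. At a fixed point, a Thom sheaf is a product of pullbacks of $\cO([0])^{\pm1}$, each trivialized so that its canonical section is $\theta$. Therefore $\gamma$ multiplies all entries of the column by $\psi(\gamma)^r$, where $r$ is the virtual rank. The diagonal entry gives $\psi^r=\psi^d$.
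\end{proof}

\subsection{$K$-theory limits and Hikita's properties}

For a series $f$ in $a,z,v,q$ and $(t,s)\in\Lambda\otimes\R$, we write the leading term of $f(q^{-t}a,q^{-s}z)$ as $q^{\ord_{t,s}f}\ini_{t,s}f$. This is multiplicative and extends to quotients. We apply it to matrices column by column, and omit the subscript when $t=s=0$.

Let $\cE^K_s$ be the matrix of fixed point restrictions of the $K$-theoretic canonical basis at slope $s$. Here and below, $K$-theory classes are twisted by $\sqrt{\cL(\kappa)}$. The columns are indexed by Hikita's set $\Xi$, on which $\bX_*(K)$ acts, and which is identified with the corresponding set for $\fX^!$.

For generic $s$, it is the basis of $K_{H\times\bS}(X)$ which is fixed by the semilinear map $\Stab^K_{\fX,s}(p)\mapsto(-v)^{\dim X/2}\Stab^K_{-\fX,s}(p)$ and tends to the stable basis as $v\to\infty$. For arbitrary $s$, let $s_\pm=s\pm\epsilon\xi^!$ with small $\epsilon>0$. By \cite[Conjecture 2.6]{H2}, which Property A presupposes, we have a finite expansion
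\begin{equation}\label{eq_wall}
\cE^K_s=\cE^K_{s_+}\Bigl(1+\sum_{\langle s,\beta\rangle\in\Z,\ \langle\xi^!,\beta\rangle>0}z^{-\beta}A_\beta\Bigr),\qquad A_\beta\in v^{-1}\mathrm{Mat}\bigl(\Z[a^{\pm1},v^{-1}]\bigr).
\end{equation}
Moreover, the last term of each column is the corresponding column of $\cE^K_{s_-}$ up to a sign and a monomial in $a,z$. The coefficients strictly between the first and the last lie in the $v\Z[a^{\pm1},v]$-span of $\cE^K_{s_-}$.

Consider matrices $\cE=(\cE(\mu)|_p)_{p,\mu}$ and $\cE^!=(\cE^!(\mu^!)|_{p^!})_{p,\mu}$, and a function $\Upsilon(u;\tau)$. The properties of \cite[\S2]{H2} are the following, imposed on both members of the pair.
\begin{itemize}
\item[(A)] Each $\sqrt{\cL(-\kappa)}\otimes\cE(\mu)$ is a monomial in $q,a,z$ with rational exponents times a holomorphic function of $a,z,v,q^{1/2}$. For every $s$, the columns of $\ini_{0,s}\cE$ are those of $\cE^K_s$ up to signs and monomials in $a,z$.
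\item[(B)] $\Upsilon=\overline\Upsilon$ is holomorphic and $\Upsilon S=\cE\,\tp\cE^!$.
\item[(C)] $\cE$ and $\overline\cE$ serve as the bases for $-\fX$ and $\fX_{\rm flop}$. Thus $\Upsilon S_-=\cE\,\tp\overline{\cE^!}$ as in \cite[\S4.6]{H2}, and $\pm\fX$ have the same $K$-theoretic canonical bases up to signs and characters of $H$.
\item[(D)] $\delta_z^b\cE(\mu)=\pm q^{-\langle b,G_\mu b\rangle/2}z^{-G_\mu b}\cL(-b)\otimes\cE(b+\mu)$ for $b\in\bX_*(K)$, with rational linear maps $G_\mu$.
\item[(E)] $\delta_v$ multiplies each row of $\cE$ by a signed monomial in $q,a,z,v$.
\end{itemize}

\begin{dfn}
The triple $(\cE,\cE^!,\Upsilon)$ is a \emph{solution} if it satisfies (A)--(E), and a \emph{weak solution} if it satisfies (A)--(D). Its \emph{leading terms} are those of $\Upsilon$, of $\cE$ at all slopes $(0,s)$, and of $\cE^!$ at all slopes $(t,0)$. We put $r_\mu(s)=\ord_{0,s}\cE(\mu)$ and $r^!_\mu(t)=\ord_{t,0}\cE^!(\mu^!)$.
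\end{dfn}

\subsection{$q$-difference equations}

For a weak solution, put
\[
R_\mu(w,w)\coloneqq\langle y,G_\mu y\rangle-\langle x,G^!_\mu x\rangle,
\]
where $G^!_\mu$ is the map in (D) for $\cE^!(\mu^!)$.

\begin{lem}\label{lem_law}
There are monomial matrices $\pi(\ell)$, whose nonzero entries are roots of unity and which preserve $\mu\mapsto R_\mu$, such that
\begin{equation}\label{eq_law}
\cE|[\ell]=\varepsilon(\ell)\,\cE\,\pi(\ell)^{-1},\qquad \cE^!|[\ell]=\varepsilon^!(\ell)\,\cE^!\,\tp\pi(\ell)\qquad(\ell\in\Lambda^2).
\end{equation}
Here we use the forms $Q_p+R_\mu$ and $Q^!_p-R_\mu$. The matrices $\pi(0,\ell_2)$ are diagonal.
\end{lem}

\begin{proof}
Composing two instances of (D) shows that $G_\mu$ is symmetric and that $G_{b+\mu}=G_\mu$. For $\ell\in\bX_*(K)^2$, the first formula restates (D) and the first sentence of (A). For $\ell\in\bX_*(H)^2$, the second formula holds for the same reason. Each formula implies the other by (B) and Lemma~\ref{lem_S}. Since the shifts of $a$ and $z$ commute, so do the two actions on $\Xi$, and both preserve $R_\mu$.
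\end{proof}

\begin{lem}\label{lem_v}
All entries of a solution have an index on $L$. There is a solution with the same leading terms such that $\cE(\mu)|_p$ has index $Q_p+R_\mu+2mu^2$ for one $m\in\Z$, and $\cE|[\ell]=\varepsilon(\ell)\cE$ for $\ell\in\bX_*(\bS)^2$. Moreover, $(S_-)_{pp'}$ has index $Q_p+\overline{Q^!_{p'}}$.
\end{lem}

\begin{proof}
Let $e$ generate $\bX_*(\bS)$. The axioms of a dual pair give
\[
Q_p(e,e)\equiv\wt_\bS\det N_{p,-}+d\equiv\wt_\bS\cL(\kappa)|_p\pmod2.
\]
Hence $\cE|[0,e]=\varepsilon(0,e)\cE$ by (A). By (E), we have $\cE|[e,0]=\varepsilon(e,0)\diag(\zeta_p)\cE$ for the forms $Q_p+R_\mu$, with signed monomials $\zeta_p$. These are invariant under the shifts of $a$ and $z$ by (\ref{eq_law}), so $\zeta_p=\pm q^{b_p}v^{m_p}$.

If $\delta_v$ multiplies a function by $\pm q^bv^k$ times a monomial in $a,z$, call $b-k/2$ its defect. The defect is additive, vanishes on each $\theta(\chi)$, and changes sign under the bar. The diagonal entries of (B) and (C) show that the sum and the difference of the defects of the $p$-th rows of $\cE$ and $\cE^!$ vanish. Thus $b_p=m_p/2$, and the first claim follows.

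Comparing two entries of a column in (B) or (C), we see that $\zeta_p=\zeta_{p'}$ whenever $S_{pp'}$ or $(S_-)_{pp'}$ is nonzero. Choose $m$ with $2m+m_p>0$ for all $p$, and put
\[
f_p=\sum_{k\in\Z}(\pm1)^k\bigl(q^{k^2/2}v^{k}\bigr)^{2m+m_p},
\]
using the sign of $\zeta_p$. Then $f=\diag(f_p)$ is bar invariant and commutes with $S$ and $S_-$, so $(f\cE,(\det f)f^{-1}\cE^!,(\det f)\Upsilon)$ is the required solution. The last claim follows by comparing indices in the identity $S_-^{-1}\cE=\overline{S^{-1}\cE}$, which is a consequence of (B) and (C).
\end{proof}

\begin{dfn}
A solution is \emph{modular} if $\SL$ acts by a character on $\Upsilon$ and on each column of $\cE$ and $\cE^!$. Its \emph{weight} is the integer $k=-12\ord\Upsilon$. Thus $\eta^{2k}\Upsilon$ is a Jacobi form of weight $k$ with a nonzero $q^0$-term.
\end{dfn}

\section{Classification and modularity for dual pairs}

\subsection{Main results}

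In this section we assume that a solution $(\cE,\cE^!,\Upsilon)$ exists, and we normalize it as in Lemma~\ref{lem_v}. A divisor is \emph{vertical} if it is defined by a function of $(u,\tau)$, and a meromorphic function is \emph{regular} if all its poles are vertical. Let $\mathbb F$ be the field of bar invariant meromorphic functions of $(u,\tau)$. Let $\cA$ be the algebra of regular matrices $g=(g_{\nu\mu})$ with
\[
\overline g=g,\qquad g|[\ell]=\pi(\ell)\,g\,\pi(\ell)^{-1}\quad(\ell\in\Lambda^2),
\]
where $g_{\nu\mu}$ carries the form $R_\mu-R_\nu$. By (T1) and (T2), $\cA$ has a finite $\mathbb F$-basis of theta series in $(x,y)$, and $g_{\nu\mu}=0$ unless $R_\mu-R_\nu\geq0$.

\begin{thm}\label{thm_class}
After multiplying its columns and its scalar function by signs and powers of $q$, every weak solution has the same leading terms as $(\cE,\cE^!,\Upsilon)$. The weak solutions with these leading terms are exactly the triples
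\[
(\cE g,\ f\,\cE^!\,\tp g^{-1},\ f\Upsilon),\qquad g\in\cA,\quad f\in\mathbb F,
\]
which are holomorphic in the sense of (A) and (B), and satisfy $\ord(f-1)>0$ and
\begin{equation}\label{eq_small}
\ord_{0,s}(g-1)_{\nu\mu}>r_\mu(s)-r_\nu(s),\qquad\ord_{t,0}(g-1)_{\nu\mu}>r^!_\nu(t)-r^!_\mu(t)
\end{equation}
for all $\mu,\nu,s,t$.
\end{thm}

\begin{thm}\label{thm_mod}
\begin{enumerate}
\item There is a solution all of whose entries are invariant under a principal congruence subgroup $\Gamma(N)$.
\item There is a modular solution if and only if $\Lambda$ acts trivially on $\Xi$, and $w\mapsto-w$ preserves the leading terms of each column of $\cE$ and $\cE^!$ up to a sign.
\end{enumerate}
\end{thm}

\subsection{Linearizing the bilinear equations}

An \emph{$a$-divisor} is a hyperplane $\alpha(x)+ku=b_0+b_1\tau$ with $\langle\xi,\alpha\rangle>0$ and rational $\alpha,k,b_0,b_1$. It is \emph{positive} if $k>0$. We define $z$-divisors in the same way using $\xi^!$.

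\begin{lem}\label{lem_zero}
For a weak solution, $\det\cE$ vanishes only on zeros of $\Upsilon$, on $a$-divisors, and on positive $z$-divisors. The same holds for $\cE^!$ with $a$ and $z$ exchanged. The only factors of $\ini\det\cE$ depending on $v$ alone are monomials, and $\ini\Upsilon$ is a constant.
\end{lem}

\begin{proof}
We have $\det\cE\det\cE^!=\Upsilon^{|\Xi|}\det S$, and $\det S$ vanishes only on $a$- and $z$-divisors. Suppose that $\det\cE$ vanishes on the $z$-divisor $\beta(y)+ku=b_0+b_1\tau$, with $(\beta,k)$ primitive. Take a rational $s$ with $\langle s,\beta\rangle=-b_1$. Then $z^\beta v^k-\e(b_0)$ divides $\det\cE^K_s$. Since $\cE^K_{s_+}$ does not involve $z$, it divides the determinant $P$ of the second factor in (\ref{eq_wall}). If $k\leq0$, this binomial is homogeneous for a grading $\deg(z^{\beta'}v^{k'})=k'+c\langle\xi^!,\beta'\rangle$ with $c\geq0$. But the top component of $P$ in such a grading is $1$. Hence $k>0$.

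For $s=0$, the coefficient of $z^0$ in $P$ is $1$. Also $\det\cE^K_{s_+}$ divides the determinant of the $K$-theoretic stable basis, which is a monomial times a product of binomials involving $a$. This proves the claim on $\ini\det\cE$. The determinant identity then shows that $\ini\Upsilon$ is a monomial, and it is bar invariant.
\end{proof}

\begin{prop}\label{prop_lin}
Let $F$ be a regular matrix. Then $g=\cE^{-1}F$ is regular and bar invariant if and only if
\begin{equation}\label{eq_lin}
S_-^{-1}F=\overline{S^{-1}F},\quad\text{and every $a$-divisor which is a pole of $S^{-1}F$ is positive.}
\end{equation}
\end{prop}

\begin{proof}
By (B) and (C), we have $\Upsilon g=\tp\cE^!S^{-1}F=\tp\overline{\cE^!}S_-^{-1}F$. So the first condition means that $\overline g=g$. If $g$ is regular, the second follows from Lemma~\ref{lem_zero} for $\cE^!$. Conversely, assume (\ref{eq_lin}). By Lemma~\ref{lem_zero}, a nonvertical pole of $g$ is an $a$-divisor or a positive $z$-divisor. By the second condition, it is positive in the first case too. Its image under the bar is then a pole which is not positive, a contradiction.
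\end{proof}

The conditions (\ref{eq_lin}) are linear and involve only the stable bases. For matrices $F$ with the same indices as $\cE$, they are preserved by $\SL$, by Lemmas~\ref{lem_S} and \ref{lem_v}.

\begin{cor}\label{cor_gamma}
For $\gamma\in\SL$ we have $\cE|\gamma=\cE g_\gamma$, where $g_\gamma$ is regular and bar invariant, and $\det g_\gamma$ does not depend on $(x,y)$. The maps $\ell\mapsto\pi(\ell\gamma)$ and $\ell\mapsto\pi(\ell)$ are conjugate.
\end{cor}

\begin{proof}
Proposition~\ref{prop_lin} applies to $\cE|\gamma$. The entries of $g_\gamma$ have indices $R_\mu-R_\nu$, so its determinant has index $0$. By (T1), $g_\gamma$ is block triangular for the partial order on the forms $R_\mu$, and its diagonal blocks do not depend on $(x,y)$. Since $g_\gamma|[\ell\gamma]=\pi(\ell\gamma)g_\gamma\pi(\ell)^{-1}$, these blocks at a generic $(u,\tau)$ give the conjugation.
\end{proof}

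\begin{proof}[Proof of Theorem~\ref{thm_class}]
Let $(\cE',\cE'^!,\Upsilon')$ be a weak solution. By (A), we have $\ini_{0,s}\cE'(\mu)=m_\mu\ini_{0,s}\cE(\mu)$ with $m_\mu=\pm a^\alpha z^\beta$. The terms which lead at a slope near $s$ are among those which lead at $s$. Hence $m_\mu$ is locally constant in $s$, and so constant. Apply (D) to the leading terms, for $b$ fixing $\mu$. This gives $G'_\mu=G_\mu$ and $\beta=0$. In the same way, the monomial $m^!_\mu$ for the dual column does not involve $a$. The matrices $\ini S$, $\ini\cE$ and $\ini\cE^!$ are invertible, so (B) shows that $r_\mu(0)+r^!_\mu(0)$ is independent of $\mu$ and that $m_\mu m^!_\mu=\ini\Upsilon'/\ini\Upsilon$ is a constant. Thus $m_\mu$ and $m^!_\mu$ are signs, which proves the first claim.

The matrices $\pi(\ell)$ can be read off from the leading terms. So if these agree, then $g=\cE^{-1}\cE'$ satisfies the equations defining $\cA$. It is regular and bar invariant by Proposition~\ref{prop_lin}, since $\cE'$ satisfies (\ref{eq_lin}) by Lemma~\ref{lem_zero}. With $f=\Upsilon'/\Upsilon$, property (B) gives $\cE'^!=f\cE^!\,\tp g^{-1}$.

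Conversely, any triple of this form satisfies the bilinear equations and (\ref{eq_law}), hence (D). Finally, $\ini_{0,s}\cE$ and $\ini_{t,0}\cE^!$ are invertible. Therefore the leading terms are unchanged if and only if $\ord(f-1)>0$ and (\ref{eq_small}) holds.
\end{proof}

\subsection{Approximation by Jacobi forms}

\begin{proof}[Proof of Theorem~\ref{thm_mod}]
A column of a modular solution is an eigenvector of $-1\in\SL$. It is an eigenvector of the operators $\varepsilon(\ell)[\ell]$ for $\ell_1=0$, hence by modularity for $\ell_2=0$. Together with Theorem~\ref{thm_class}, this proves necessity in (2). We prove both existence statements together.

\emph{Step 1: the stabilizer of the cusp.} We choose a subgroup $\Gamma\subset\SL$ and a diagonal representation $\varrho$ of it, such that $F\cdot\gamma\coloneqq(F|\gamma)\varrho(\gamma)^{-1}$ preserves the $q$-difference equations of $\cE$.

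For (1), let $\Gamma=\langle\Gamma(N),T^2\rangle$ with $N$ sufficiently divisible. Let $\varrho$ be trivial on $\Gamma(N)$, with $\varrho(T^2)=\diag(\e(2r_\mu(0)))$. The stabilizer $\Gamma_\infty=\langle T^2\rangle$ fixes $\cE$ by (A).

For (2), let $\Gamma=\SL$. If $(-1)^{k_\mu}$ is the sign in the hypothesis for $\cE(\mu)$, rescale the columns so that $r_\mu(0)=k_\mu/12$, and put $\varrho=\diag(\psi^{k_\mu})$. Since $\langle s,\beta\rangle\in\Z$ in (\ref{eq_wall}), the terms of a column which lead at one slope have congruent $q$-exponents modulo $\Z$. By connectedness, this holds for all slopes together, and likewise for $\cE^!$. Hence $T$ and $-1$ take our solution to solutions with the same leading terms. In particular $\pi(\ell T)=\pi(\ell)$. Now $\pi$ is diagonal, and $\Gamma$ permutes the set of its diagonal entries by Corollary~\ref{cor_gamma}. The conjugates of $T$ generate $\Gamma$, so $\pi(\ell\gamma)=\pi(\ell)$ for all $\gamma$.

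In both cases, let $\cE g_0$ be the average of the finite $\Gamma_\infty$-orbit of $\cE$. Then $g_0\in\cA$ satisfies (\ref{eq_small}), because these inequalities define an affine subspace.

\emph{Step 2: approximation.} By (T2), the holomorphic matrices with the $q$-difference equations of $\cE$ on $L$ are the holomorphic functions of $\tau$ with values in a finite-dimensional space $\Theta$ of theta series. A normal subgroup $\Gamma'\subset\Gamma$ of finite index acts trivially on $\Theta$.

The second condition in (\ref{eq_lin}) says that $\adj(S)F$ vanishes to prescribed orders on finitely many $L^2$-orbits of divisors. Comparing Fourier coefficients, we see that (\ref{eq_lin}) is a system of linear equations on $\Theta$ whose coefficients are holomorphic in $\tau$ and are Laurent series in a root of $q$. Its space of solutions is $\Gamma$-stable, so the entries of its reduced echelon basis are $\Gamma'$-invariant. They are meromorphic at $\infty$. They are meromorphic at the other cusps too, by the same argument for the spaces $\Theta|\gamma$ with $\gamma\in\SL$. We thus obtain an algebraic subbundle $\mathcal N\subset\Theta\otimes\cO$ on the compact modular curve of $\Gamma'$, and $\cE g_0$ is a germ of a meromorphic section at $\infty$.

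Fix $C>0$. The bundle of forms of weight $12$ is ample. Hence for large $k$ there is a section of $\mathcal N$ of weight $12k$, holomorphic away from the cusps, which is $\cE g_0+O(q^C)$ at $\infty$ and $O(q^C)$ at the other cusps. A constant multiple of its sum over $\Gamma/\Gamma'$ is a $\Gamma$-invariant section $\cE'=\cE g_0+O(q^C)$.

By Proposition~\ref{prop_lin}, we have $\cE'=\cE g$ with $g\in\cA$. On a compact set of slopes, the orders of the entries of $\cE^{-1}$ and of a basis of $\Theta$ are bounded below. So (\ref{eq_small}) holds on a fundamental domain for $\Lambda$ if $C$ is large. By (\ref{eq_law}), it then holds for all slopes.

\emph{Step 3: the dual basis.} The determinant of $g$ has index $0$ in $(x,y)$, so $\det\cE'$ and $\det\cE$ have the same nonvertical divisor. It is invariant under $L^2$ and, by Corollary~\ref{cor_gamma}, under $\SL$. Hence, for a primitive character $\chi$, its multiplicity along $\chi(w)=b$ depends only on the order of the torsion point $b$. By M\"obius inversion, it is the divisor of a finite product $D$ of factors $\theta(\chi')^{\pm1}$.

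The holomorphic function $\Delta=\det\cE'/D$ depends only on $(u,\tau)$ by (T1), and $\ini\Delta$ is a monomial by Lemma~\ref{lem_zero}. Put
\[
\Upsilon'=c\,\Delta\overline\Delta,\qquad\cE'^!=\Upsilon'\,\tp(\cE'^{-1}S),
\]
with the constant $c$ chosen so that $\ini\Upsilon'=\ini\Upsilon$. The matrix $\cE'^!$ is regular, since it equals $(\Upsilon'/\Upsilon)\cE^!\,\tp g^{-1}$. It has no vertical poles, since it also equals $c\overline\Delta D^{-1}\,\tp(\adj(\cE')S)$.

The transformation laws of $\Upsilon'$ and $\cE'^!$ under $\Gamma$ and $L^2$ follow from those of $\cE'$, $S$ and $D$. They give (E) and, because $T^2\in\Gamma$, the first sentence of (A). By Theorem~\ref{thm_class}, the triple is a solution. Multiplying its three members by suitable powers of $\eta^{24}$ removes the factors $j_\gamma$ from their transformation laws.
\end{proof}

\section{Elliptic canonical bases for Hilbert scheme of $n$-points}

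\subsection{Main result}

Let $X\subset\mathrm{Hilb}^n(\C^2)$ be the locus of subschemes with center of mass $0$, with the torus actions of \cite[\S3.1]{H2}. Let $\cV$ be the tautological bundle and $\cL(1)=\cO(1)=v^{n-1}\det\cV$. For a partition $\lambda$ of $n$, let $\lambda'$ be its transpose, $h_\square$ its hook lengths, and $c(\lambda)$ the sum of its contents. We have
\[
\cO(1)|_\lambda=v^{\sum h_\square-1}a^{-c(\lambda)},\qquad N_{\lambda,-}=\sum_{\square\in\lambda}v^{\mathrm{arm}(\square)-\mathrm{leg}(\square)-1}a^{-h_\square}-v^{-1}a^{-1}.
\]
These formulas show that $X$ is self-dual with $\lambda^!=\lambda'$. We take the signs $\sigma$ to be $1$ in $S$ and $(-1)^{n-1}$ in $S_-$, as \cite{H2} does for $n=2$. Put $G_\lambda=\sum_i\lambda_i^2-1$. For $k>0$, let $\Theta_k(t)$ be the span of the $k$ series $\sum_{r\in i+k\Z}q^{r^2/2k}\e(rt)$. Let $\Theta_0=\C$, and $\Theta_k=0$ for $k<0$.

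\begin{thm}\label{thm_hilb}
Suppose that this dual pair has a solution.
\begin{enumerate}
\item $\Lambda$ acts trivially on $\Xi$, and $\Xi$ can be labeled by the partitions of $n$ so that $R_\lambda=G_\lambda y^2-G_{\lambda'}x^2$. Every weak solution satisfies
\[
\delta_z\cE(\lambda)=(-1)^{n-1}q^{-G_\lambda/2}z^{-G_\lambda}\cO(-1)\otimes\cE(\lambda).
\]
\item The algebra $\cA$ of Theorem~\ref{thm_class} consists of all matrices with
\[
g_{\nu\lambda}\in\mathbb F\otimes\Theta_{G_\lambda-G_\nu}(y)\otimes\Theta_{G_{\nu'}-G_{\lambda'}}(x).
\]
\item There is a modular solution.
\end{enumerate}
\end{thm}

For example, $\dim_{\mathbb F}\cA$ is $6$ for $n=2$ and $55$ for $n=3$. All these parameters occur, since (\ref{eq_small}) holds when the coefficients of $g-1$ have high order in $q$, and we may take $f=\det g$. For $n=2$, the three functions of \cite[Theorem 4.1]{H2} describe the weak solutions in which $\cE^!$ is obtained from $\cE$ by exchanging $a$ and $z$.

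\subsection{Specialization at $v=1$}

Fix a solution as in Lemma~\ref{lem_v}, and take $\tau$ so that $\Upsilon(0;\gamma\tau)\neq0$ for all $\gamma$. Put
\[
\theta_\lambda(t)=\theta(t)^{-1}\prod_{\square\in\lambda}\theta(h_\square t),\qquad M(x,y)=\diag(\theta_\lambda(x))^{-1}\cE|_{u=0}.
\]
The entry $M_{\lambda\mu}$ has index $G_\mu y^2-G^!_\mu x^2-2c(\lambda)xy$. We identify column vectors with symmetric functions of degree $n$ through the Schur basis $s_\lambda$. Define a symmetric matrix $Z(t)$ by its action on power sums:
\[
Z(t)p_\rho=\theta(t)^{-1}\prod_i\theta(\rho_it)\cdot p_\rho.
\]

\begin{lem}\label{lem_local}
We have $M=Z(y)Z(x)^{-1}g$, where $g$ is holomorphic and invertible near $\R^2$.
\end{lem}

\begin{proof}
Let $\cE^K$ be the canonical basis at a small positive slope. The poles of its inverse are $a$-divisors. Since the elliptic stable bases are elliptic cohomology classes on $X$, the matrices $(\cE^K)^{-1}S$ and $(\cE^K)^{-1}S_-$ have no poles there. We have
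\[
\cE=\Upsilon S\,\tp(\cE^!)^{-1}=\Upsilon S_-\,\tp(\overline{\cE^!})^{-1},
\]
and by Lemma~\ref{lem_zero} no $a$-divisor is a pole of both inverses. So $(\cE^K)^{-1}\cE$ is holomorphic. By (\ref{eq_wall}), its determinant does not vanish identically on $\{u=0,\ x=x_0\}$ for $x_0\in\R$. Its nonvertical zeros do not move with $\tau$, so along this line the columns of $\cE|_{u=0}$ form a local basis of $K_H(X)$.

By Haiman's theorems \cite{Ha1,Ha2}, the isotypic components of the Procesi bundle form a basis of the equivariant $K$-theory, and their fibers at $\lambda$ are the Schur coefficients of the modified Macdonald polynomial $\widetilde H_\lambda$. At $v=1$, Macdonald polynomials reduce to Schur functions \cite[VI.4]{Ma}, which gives
\[
\langle\widetilde H_\lambda,p_\rho\rangle=\pm a^{-c(\lambda)/2}\,\frac{\prod_\square(a^{h_\square/2}-a^{-h_\square/2})}{\prod_i(a^{\rho_i/2}-a^{-\rho_i/2})}\,\langle s_\lambda,p_\rho\rangle
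\]
with a sign depending only on $\rho$. Multiplication by $\prod_{k\geq1}\bigwedge_{-q^k}T_X$ is an automorphism of $K_H(X)$ near $x_0$. Taking the twist by $\sqrt{\cL(\kappa)}$ into account, we see that the columns of $\diag(\theta_\lambda(x))Z(x)^{-1}$ form another local basis. Hence $Z(x)M$ is holomorphic and invertible at the generic point of $x=x_0$.

Transposition of partitions commutes with $Z$. So the same holds for $Z(y)M^!$ along $y=y_0\in\R$, where $M^!=\diag(\theta_\lambda(y))^{-1}\cE^!|_{u=0}$. At $u=0$, (B) and (C) give $S=S_-$, so $S$ is diagonal there and $M\,\tp M^!=\Upsilon(0;\tau)$. Therefore $Z(y)^{-1}M$ is holomorphic and invertible at the generic point of $y=y_0$. All poles of $g^{\pm1}$ lie on lines where $x$ or $y$ is a torsion point, and we have excluded those which meet $\R^2$.
\end{proof}

\subsection{A sum of residues}

\begin{prop}\label{prop_G}
The pairs $(G_\mu,G^!_\mu)$ for $\mu\in\Xi$ are the pairs $(G_\lambda,G_{\lambda'})$, with multiplicities.
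\end{prop}

\begin{proof}
Let $x_0$ be a torsion point of order $b$. Choose $\gamma$ such that $x_0/j_\gamma$ is rational. Its denominator is then $b$. By Corollary~\ref{cor_gamma} and Lemma~\ref{lem_local}, near $(x_0,x_0)$ we have
\begin{equation}\label{eq_local}
M=J\,Z(y/j_\gamma;\gamma\tau)\,Z(x/j_\gamma;\gamma\tau)^{-1}g'.
\end{equation}
Here $g'$ and $J$ are holomorphic and invertible, $J$ is diagonal, and $J_{\lambda\lambda}$ depends only on $c(\lambda)$. Hence $M(x,x)$ is holomorphic and invertible for all $x\in\C$.

Its entries have indices $(G_\mu-G^!_\mu-2c(\lambda))x^2$, and its determinant has index $0$ by (T1). In a nonzero term of the determinant all indices are nonnegative, so they all vanish. Thus the numbers $G_\mu-G^!_\mu$ and $2c(\lambda)$ agree with multiplicities. Moreover, $M(x,x)$ is block triangular. Its diagonal blocks $M_c$, given by $G_\mu-G^!_\mu=2c(\lambda)=2c$, are constant and invertible.

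Let $W(x)=(\partial_yM\cdot M^{-1})(x,x)$, and let $W_c$ be its block with rows and columns in $\{\lambda\mid c(\lambda)=c\}$. Differentiating (\ref{eq_law}) gives
\[
W_c(x+1)=W_c(x),\qquad W_c(x)-W_c(x+\tau)=2\pi i\bigl(M_c\diag(G_\mu)M_c^{-1}-c\bigr).
\]
By (\ref{eq_local}), the residue of $W_c$ at a point of order $b$ is the corresponding block of
\[
\sum_{b\mid k}p_k\frac{\partial}{\partial p_k}-\delta_{b,1}.
\]
There are no other poles, and there are $k^2$ points of order dividing $k$. With $p_k^\perp=k\,\partial/\partial p_k$, the residue theorem gives
\[
M_c\diag(G_\mu)M_c^{-1}=c-1+\Bigl(\sum_kk\,p_kp_k^\perp\Bigr)_c.
\]
By the Murnaghan--Nakayama rule, $p_kp_k^\perp$ removes a rim hook of length $k$ and adds one, with signs. A rim hook has consecutive contents, and there is at most one way to add a rim hook with given contents. So the sum of contents is preserved only if the same hook is put back. Removable rim hooks of length $k$ correspond to boxes with $h_\square=k$. The right hand side is therefore diagonal, with entries
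\[
c(\lambda)-1+\sum_\square h_\square=\sum_i\lambda_i^2-1=G_\lambda.
\]
Finally, $G_\lambda-2c(\lambda)=G_{\lambda'}$.
\end{proof}

\subsection{$K$-theory limits}

\begin{lem}\label{lem_const}
For $g$ as in Lemma~\ref{lem_local}, the matrix $\ini g$ is constant.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_local}, $\ini g$ and its inverse have no poles at roots of unity. Up to monomial factors in the columns, $\ini g$ is thus invertible over $\C[a^{\pm1},z^{\pm1}]$.

The coefficients of the highest powers of $z$ in the columns of $\ini\cE$ form a basis of $K$-theory, and so do those of the lowest powers. The limit of $Z(y)Z(x)^{-1}$ at $q=0$ also has invertible highest and lowest coefficients in $z$. Hence the highest coefficients of the columns of $\ini g$ are linearly independent, as are the lowest ones. So the widths in $z$ of these columns add up to the width of the determinant, which is $0$. Each column is therefore a power of $z$ times a function of $a$.

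The same argument applies to $\cE^!$, with $\tp g^{-1}$ in place of $g$. It follows that $\ini g=C\diag(a^{\alpha_\mu}z^{\beta_\mu})$ for a constant matrix $C$. Since $g(x,x)=M(x,x)$ is block triangular with constant diagonal blocks, we get $\alpha_\mu+\beta_\mu=0$. The matrix $Z(-x)Z(x)^{-1}$ is constant, so the first two paragraphs of the proof of Proposition~\ref{prop_G} apply to $M(x,-x)$ as well. This gives $\alpha_\mu-\beta_\mu=0$.
\end{proof}

\begin{lem}\label{lem_parity}
The matrices $\cE(-w)$ and $(-1)^{n-1}\cE(w)$ have the same leading terms.
\end{lem}

\begin{proof}
Write $\cE'(w)=\cE(-w)$ and $\ini_{0,s}\cE'=(\ini_{0,s}\cE)U_s$. We claim that $U_s$ is a monomial matrix with entries $\pm a^\alpha z^\beta$.

Let $s$ be generic. Since $S(-w)=(-1)^dS(w)$, the definition in \cite[\S2.3]{H2} shows that $w\mapsto-w$ sends $\Stab^K_{\pm\fX,-s}(p)$ to $(-v)^{n-1}\Stab^K_{\pm\fX,s}(p)$. It therefore sends a canonical basis element
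\[
\sum_pf_p(a,v)\Stab^K_{\fX,-s}(p)=(-v)^{n-1}\sum_pf_p(a,v^{-1})\Stab^K_{-\fX,-s}(p)
\]
to the bar invariant element $\sum_pf_p(a^{-1},v)\Stab^K_{-\fX,s}(p)$. This belongs to the canonical basis for $-\fX$, so the claim follows from (C).

Now let $s$ be arbitrary. Permute and rescale the columns so that $\ini_{0,s}\cE$ and $\ini_{0,s}\cE'$ are polynomials in $z^{-1}$ with constant term $\cE^K_{s_+}$. Let $b_\mu$ and $b'_\mu$ be the degrees of their columns. By Corollary~\ref{cor_gamma} for $\gamma=-1$, the matrix $U=U_s$ is a bar invariant polynomial in $z^{-1}$, with constant term $1$ and determinant $1$. By the claim for $s_-$, the matrix $(z^{b'_\mu-b_\nu}U_{\nu\mu})$ tends to a monomial matrix as $z\to0$. The diagonal entries give $b'_\mu\geq b_\mu$, and the determinant forces equality. So the limit is the identity, and the $\mu$-th column of $U-1$ involves only powers $z^{-k}$ with $0<k<b_\mu$.

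For these $k$, the coefficient of $z^{-k}$ in $\ini_{0,s}\cE'(\mu)$ lies in the $v^{-1}\Z[a^{\pm1},v^{-1}]$-span of $\cE^K_{s_+}$. This is the condition stated after (\ref{eq_wall}), applied at the slope $-s$. By (\ref{eq_wall}), the first nonzero coefficient of the $\mu$-th column of $U-1$ would contain only negative powers of $v$. This contradicts bar invariance. Hence $U=1$, and the claim holds.

As in the proof of Theorem~\ref{thm_class}, $U_s$ is locally constant and hence constant. At $s=0$ and $u=0$, Lemmas~\ref{lem_local} and \ref{lem_const} give $U_0=(-1)^{n-1}$, because $\theta_\lambda(-x)=(-1)^{n-1}\theta_\lambda(x)$ and $Z(y)Z(x)^{-1}$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_hilb}]
By Lemma~\ref{lem_const}, adding $1$ to $x$ or $y$ multiplies $\ini M$ by $(-1)^{n-1}$. So $\pi(0,b)$ is the scalar $(-1)^{(n-1)(b_1+b_2)}$ for $b\in\Lambda=\Z^2$. By Corollary~\ref{cor_gamma}, so is $\pi(b,0)$. Together with Proposition~\ref{prop_G} and Theorem~\ref{thm_class}, this proves (1) and (2). Part (3) follows from Theorem~\ref{thm_mod} and from Lemma~\ref{lem_parity} applied to both members of the pair.
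\end{proof}

\section{Normalization for Hilbert scheme of 2-points}

\subsection{Main result}

Let $n=2$, $\epsilon_{[2]}=1$ and $\epsilon_{[1,1]}=-1$. Let $\vartheta_i(t)=\sum_{r\in i+2\Z}q^{r^2/4}\e(rt)$ for $i=0,1$. For $\Phi(t,u)=f_1\vartheta_0(t)+f_2\vartheta_1(t)$ with $f_1,f_2\in\mathbb F$, define vectors $A$ and $B_\Phi$ by
\[
A|_p=\theta(y-\epsilon_px+2u),\qquad B_\Phi|_p=\theta(y+\epsilon_px)\,\Phi(y-\epsilon_px+u,u).
\]
Let $A^!$ and $B^!_\Phi$ be the corresponding vectors for $\fX^!$. Fix orthogonal roots $\alpha,\beta$ of the lattice $E_8$, and put
\[
\Phi_0(t,u)\coloneqq\eta^{-8}\sum_{b\in E_8}q^{(b,b)/2}\,\e\bigl((b,t\alpha+u\beta)\bigr).
\]

\begin{thm}\label{thm_E8}
\begin{enumerate}
\item Every modular solution for $X$ has weight at least $4$. Up to signs, there is exactly one of weight $4$. It is self-dual and is given by
\[
\cE([1,1])=A,\qquad\cE([2])=B_{\Phi_0},\qquad\Upsilon=\Phi_0(u,u).
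\]
\item For $X\times X$ with the product data, the lowest weight of a modular solution is $8$, and there is a one-parameter family of modular solutions of weight $8$.
\end{enumerate}
\end{thm}

\subsection{Weak Jacobi forms}

\begin{lem}\label{lem_weak}
Let $\phi$ be a weak Jacobi form of weight $k$ for $\SL$ with trivial character.
\begin{enumerate}
\item If $\phi(t)=1+O(q)$, then $k\geq0$, and $k=0$ implies $\phi=1$.
\item If $\phi(t)=1+O(q)$ has index $2t^2$, then $k\geq4$.
\item If $\phi(t_1,t_2)=O(q)$ has index $2t_1^2+2t_2^2$ and $k=4$, then $\phi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $\phi(0)$ is a nonzero modular form, so $k\geq0$. Let $k=0$ and let the index be $mt^2$. The coefficient of $t^2$ in $\exp(\pi^2mE_2t^2/6)\phi$ is a modular form of weight $2$, so it vanishes. Its constant term gives $m=0$, and hence $\phi=1$.

By \cite[Theorem 9.3]{EZ}, the weak Jacobi forms of index $2t^2$ form a free $\C[E_4,E_6]$-module. Its generators $\phi_{-2}$ and $\phi_0$ have weights $-2$ and $0$, and $q^0$-terms $\e(t)-2+\e(-t)$ and $\e(t)+10+\e(-t)$. In (2), both coefficients of $\phi$ are nonzero modular forms, of weights $k+2$ and $k$. So $k\geq4$. In (3), expand in each variable in turn. The four coefficients are cusp forms of weights $4,6,6,8$, so they vanish.
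\end{proof}

\subsection{Proof of the theorem}

\emph{Existence.} We use the following result of \cite[Theorem 4.1, \S4.6, \S4.7]{H2}, with $\Upsilon$ as computed in \cite[\S4.3]{H2}. Suppose that $f_1,f_2\in\mathbb F$ are powers of $q$ times holomorphic functions of $v,q$, with
\[
\ini f_1=1,\qquad\ord f_2=\ord f_1+\tfrac34,\qquad\delta_vf_i=q^{-1}v^{-2}f_i.
\]
Then $A$, $B_\Phi$, $A^!$, $B^!_\Phi$ and $\Upsilon=\Phi(u,u)$ form a solution.

The orthogonal complement of $\alpha$ in $E_8$ is $E_7$. Hence the coefficients $f_1$ and $f_2$ of $\Phi_0$ are $\eta^{-8}$ times the theta series of $E_7$ and $E_7^*\setminus E_7$ at $u\beta$. The latter coset has minimal norm $3/2$, so all the conditions hold. Since $E_8$ is even and unimodular, $\Phi_0|\gamma=\psi(\gamma)^{-4}\Phi_0$. The solution is therefore modular of weight $4$.

\emph{Uniqueness.} Take any modular solution and adjust its signs. We compare it with the one above by Theorems~\ref{thm_class} and \ref{thm_hilb}. We have $\cE([1,1])=fA$ with $f\in\mathbb F$, and $\cE([2])$ lies in the $\mathbb F$-span of $B_{\Phi_0}$ and the $\vartheta_i(x)\vartheta_j(y)A$. Now
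\begin{equation}\label{eq_det}
\eta^{-2}\bigl(\vartheta_1(y)\vartheta_0(x)-\vartheta_0(y)\vartheta_1(x)\bigr)=\theta(y+x)\theta(y-x),
\end{equation}
and the product of this function with $A$ is $B_\Phi$ for $\Phi=\theta(t+u)\theta(t-u)$. Hence
\[
\cE([2])=B_\Phi+\Psi A
\]
for some $\Phi$ and some $\Psi\in\mathbb F\otimes\Theta_2(x)\otimes\Theta_2(y)$ which is symmetric in $x,y$. The diagonal entries of the triangular matrix $g$ are $f$ and $\Phi(u,u)/\Phi_0(u,u)$. Define $f^!,\Phi^!,\Psi^!$ in the same way. Theorem~\ref{thm_class} gives
\[
\Upsilon=f^!\,\Phi(u,u)=f\,\Phi^!(u,u).
\]

At $p=[1,1]$, the terms $B_\Phi$ and $\Psi A$ are the antisymmetric and symmetric parts of $\cE([2])|_p$ under $x\leftrightarrow y$. So $\Phi$ and $\Psi$ are holomorphic and transform under the same character. By (A), we have $\ini f=\ini\Phi=1$ and $\ord\Psi>\ord\Phi$. Write $\ord f=-k_0/12$ and $\ord\Phi=-k_1/12$. Then $\eta^{2k_0}f$, $\eta^{2k_1}\Phi$ and $\eta^{2k_1}\Psi$ are weak Jacobi forms of weights $k_0,k_1,k_1$. Their characters are trivial, being trivial on $T$.

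Lemma~\ref{lem_weak} gives $k_0\geq0$ and, applied to $\Phi(t,0)$, also $k_1\geq4$. The same holds on the dual side. So the weight $k_0^!+k_1=k_0+k_1^!$ of the solution is at least $4$. If it equals $4$, then $f=f^!=1$ and $k_1=k_1^!=4$. In this case (E) shows that $\Phi$ has index $2t^2+2u^2$ and that $\Psi$ has index $2x^2+2y^2$. Lemma~\ref{lem_weak}(3) gives $\Phi=\Phi_0$ and $\Psi=0$, and likewise $\Phi^!=\Phi_0$ and $\Psi^!=0$. This proves (1).

\emph{The square.} Stable bases are multiplicative. By \cite[Propositions 3.6 and 3.7]{H2}, a column of $\cE^K_s$ for $X$ has one or two terms. If it has two, the first lies in the $v\Z[a^{\pm1},v]$-span of $\cE^K_{s_-}$. So exterior products of columns have the form required in and after (\ref{eq_wall}), and they are the $K$-theoretic canonical bases of $X\times X$. The exterior square of the solution in (1) is thus a modular solution of weight $8$.

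In any other modular solution, Theorem~\ref{thm_class} and (T1) show that the column labeled $([2],[1,1])$ is $(B_\Phi+\Psi A)\boxtimes A$, and that its dual column is $A^!\boxtimes(B^!_{\Phi^!}+\Psi^!A^!)$. As above, $\Upsilon=\Phi(u,u)\Phi^!(u,u)$, and each factor contributes at least $4$ to the weight.

Finally, let $\mu=([2],[2])$ and $\nu=([1,1],[1,1])$. For $c\in\C$, let $g$ be the identity matrix with the one additional entry
\[
g_{\nu\mu}=c\,\theta(x_1+x_2)\theta(x_1-x_2)\theta(y_1+y_2)\theta(y_1-y_2).
\]
This entry has index $R_\mu-R_\nu$, and $g\in\cA$. Let $o(s)$ be the order of $\vartheta_0(y_1)\vartheta_0(y_2)$ at the slope $s$. Then $r_\mu(s)-r_\nu(s)=o(s)-\frac23$. The orders of $\vartheta_0$ and $\vartheta_1$ differ by at most $\frac14$ at any slope, so (\ref{eq_det}) gives
\[
\ord_{0,s}g_{\nu\mu}\geq\tfrac16-\tfrac1{12}-\tfrac14+o(s)>o(s)-\tfrac23.
\]
The second inequality in (\ref{eq_small}) follows by symmetry. The matrices $g^{\pm1}$ are holomorphic and do not depend on $u$. Also $g_{\nu\mu}$ transforms by $\psi^4=\psi^{-8}$, which is the ratio of the characters of the columns $\mu$ and $\nu$. By Theorem~\ref{thm_class}, $(\cE g,\cE^!\,\tp g^{-1},\Upsilon)$ is a modular solution of weight $8$ for every $c$. \qed

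\subsection{Speculations}

Hikita expects elliptic canonical bases to be related to supercharacters of vertex operator superalgebras \cite[\S4.8]{H2}. The components of $A$ and $B_{\Phi_0}$ are supercharacters of the parity-twisted modules over the lattice superalgebras of $\Z$ and $\Z\oplus E_8$. We do not know a single superalgebra which accounts for both. Nor do we know the lowest weight for $n\geq3$, or whether it determines the basis once self-duality is imposed.

\end{document}
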